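\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, mathrsfs, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ham}{\mathscr{H}}
\newcommand{\pot}{\mathscr{V}}
\newcommand{\walk}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}

\title{Sharp covariance asymptotics for branching random walk\\ in a small ball or a convex potential}
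\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Gaussian branching random walk on the $b$-ary tree of depth $n$, conditioned to have all of its endpoints in $[-r,r]$. Winstein recently bounded the covariance of two endpoints at tree distance $d$ by $Ce^{-cd+Cr}$. We find its order for all $n$, $r$ and $d$. For $r\geq1$ the correlation length is $L=r/\sqrt{2\log b}+\frac34\log_b r$: the covariance is $\min\{n,L\}-d+O(1)$ for $d\leq L$, and is comparable to $b^{-2(d-L)}$ for $L\leq d<n$. As $r\to\infty$ we obtain an asymptotic equivalent, uniformly in $n$ and $d$, in terms of a hierarchical sinh--Gordon model at critical coupling.

The same two regimes occur when an \emph{arbitrary convex potential} acts on the endpoints, with constants depending only on $b$ and with correlation length equal to the base-$b$ logarithm of the susceptibility. No symmetry, growth or smoothness is assumed. We characterize the potentials whose correlation length stays bounded as $n\to\infty$, and compute this length up to $O(1)$ for the sinh--Gordon and $|\phi|^\alpha$ models. The proof reduces the renormalization group flow to a logistic inequality for a single sequence of numbers.
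\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Confining a log-correlated field destroys its correlations beyond a certain length scale. This article locates that scale for the branching random walk and describes the covariance on both sides of it. We begin with the hard constraint, then pass to general potentials, and finally discuss earlier work.

\subsection{Setup and main results}

Fix an integer $b\geq2$, and label the vertices in generation $k$ of the $b$-ary tree by the strings $\tau\in[b]^k$. Put independent standard Gaussians on the edges, and let $\phi_\tau$ be their sum along the path from the root to $\tau$. This is the branching random walk (BRW), and $\Phi=(\phi_\tau)_{\tau\in[b]^n}$ is its vector of \emph{endpoints} at depth $n\geq1$. For $\tau_1,\tau_2\in[b]^n$, let $\dist(\tau_1,\tau_2)\in\{0,\dotsc,n\}$ be the number of generations back to their most recent common ancestor. Winstein \cite[Theorem 1.1]{W26} proved that
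\begin{equation}
\label{eq:winstein}
\left|\Cov\left[\phi_{\tau_1},\phi_{\tau_2}\,\middle|\,\|\Phi\|_\infty\leq r\right]\right|\leq C\exp\left(-c\,\dist(\tau_1,\tau_2)+Cr\right).
\end{equation}
That work leaves open lower bounds and the behavior at distances $O(r)$, where it predicts the covariance of a free BRW of depth proportional to $r$ \cite[Remark 1.2]{W26}.

Our first theorem settles both points. Throughout, $C,c>0$ and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $b$ unless we say otherwise. Set
\[
\gc=\sqrt{2\log b},\qquad
L=L(r)=\begin{cases} r/\gc+\frac34\log_b r&\text{if } r\geq1,\\ 2\log_b r&\text{if } 0<r<1.\end{cases}
\]

\begin{theorem}
\label{thm:ball}
Let $G(d)$ be the covariance of two endpoints at distance $d$, conditionally on $\|\Phi\|_\infty\leq r$. For all $n\geq1$ and $r>0$,
\begin{align}
G(d)&=\left(\min\{n,L\}-d\right)_++O(1)&&\text{for } 0\leq d\leq n,\label{eq:ball1}\\
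G(d)&\asymp\sum_{k=d}^{n-1}\min\left\{1,b^{2(L-k)}\right\}&&\text{for } 1\leq d<n.\label{eq:ball2}
\end{align}
Moreover $G(n)=0$, and $G(0)\asymp r^2$ if $r\leq1$.
\end{theorem}

In particular, for $r\geq1$ and $L\leq d<n$ we have
\[
G(d)\asymp r^{3/2}\,e^{\gc r}\,b^{-2d}.
\]
So the optimal rate in \eqref{eq:winstein} is $c=2\log b$. Up to $O(1)$, the length $L$ is the depth at which the maximum of a free BRW reaches $r$. The factor $r^{3/2}$ comes from the logarithmic correction to that maximum.

For large $r$ the unspecified constants can be removed. Consider the limits of the derivative martingales of the free BRW and of its reflection,
\[
\cD^\pm=\lim_{k\to\infty}\sum_{\tau\in[b]^k}\gc(\gc k\mp\phi_\tau)\,e^{-\gc(\gc k\mp\phi_\tau)}\in(0,\infty).
\]
Write $\P_0$ and $\E_0$ for the law of the free BRW and its expectation. With the constant $A=A_b>0$ of \eqref{eq:Ft} below, define for $t,x\in\R$
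\begin{equation}
\label{eq:vstar}
\pot_t^*(x)=-\log\E_0\left[\exp\left(-Ab^{2t}\left(e^{\gc x}\cD^++e^{-\gc x}\cD^-\right)\right)\right].
\end{equation}
This is the effective potential of a $\cosh$ interaction built from critical multiplicative chaos. For an integer $i\geq1$, set $\xi_i=0$, and for $j=i-1,\dotsc,0$ sample $\xi_j$ from the density proportional to $\exp(-\frac12(\rho-\xi_{j+1})^2-\pot^*_{t+j}(\rho))$. Let
\[
\Gamma(t,i)=\E\left[\left(\xi_0-\frac{(\pot_t^*)'(\xi_0)}{b-1}\right)^2\right].
\]

\begin{theorem}
\label{thm:limit}
In the setting of Theorem \ref{thm:ball}, as $r\to\infty$ we have
\[
G(d)=(1+o(1))\,\Gamma\left(d-L(r),\,n-d\right),
\]
uniformly over all integers $0\leq d<n$.
\end{theorem}

\subsection{Arbitrary convex potentials}

\begin{definition}
A \emph{potential} is a convex function $\ham:\R\to\R\cup\{\infty\}$ which is finite on some open interval. The associated model is the BRW of depth $n$ reweighted by $\exp(-\sum_{\tau\in[b]^n}\ham(\phi_\tau))$. In this model, $G(d)=G_n(d)$ denotes the covariance of two endpoints at distance $d$. The \emph{susceptibility} $\chi$ and the \emph{correlation length} $\ell$ are
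\[
\chi=\sum_{\tau'\in[b]^n}\Cov[\phi_\tau,\phi_{\tau'}]\qquad\text{and}\qquad\ell=\log_b\chi,
\]
where $\tau\in[b]^n$ is arbitrary. Both depend on $n$ and $\ham$.
\end{definition}

The small ball event corresponds to the potential which is $0$ on $[-r,r]$ and $\infty$ elsewhere. The general upper bound of \cite{W26} requires $\ham$ to be symmetric and to satisfy a further ``confining'' condition, which fails for instance for $|\phi|$. We need neither assumption. The single number $\chi$ determines the whole covariance function up to constants.

\begin{theorem}
\label{thm:general}
For every potential $\ham$ and every $n\geq1$, the following hold with constants depending only on $b$.
\begin{enumerate}
\item For $0\leq d\leq n$, we have $G(d)=(\ell-d)_++O(1)$.
\item For $1\leq d<n$, we have $G(d)\asymp\sum_{k=d}^{n-1}\min\{1,\chi^2b^{-2k}\}$. Also $G(0)-G(1)\asymp\min\{1,\chi\}$ and $G(n)=0$.
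\item For $\max\{1,\ell\}\leq d<n$, we have
\[
G(d)=\frac{b(b-1)}{b+1}\,\chi^2\left(b^{-2d}-b^{-2n}\right)\left(1+O\left((1+\chi)b^{-d}\right)\right).
\]
\end{enumerate}
\end{theorem}

Thus correlations decay exponentially, uniformly in $n$, exactly when $\chi$ is bounded in $n$. The next result says when this happens.

\begin{theorem}
\label{thm:dichotomy}
Fix a potential $\ham$. If $\ham(x)\to\infty$ as $|x|\to\infty$, then $\sup_n\chi<\infty$. Otherwise $\chi\to\infty$ as $n\to\infty$.
\end{theorem}

\subsection{Correlation lengths of hierarchical field theories}

We next compute $\chi$ for the two other models treated in \cite{W26}. By Theorem \ref{thm:general}, this gives their covariances at all distances.

\begin{theorem}
\label{thm:sinh}
Fix $\gamma>0$ and let $\ham(\phi)=\lambda\cosh(\gamma\phi)$. For all sufficiently small $\lambda>0$ and all $n$, we have $\chi\asymp\min\{b^n,\chi_*\}$ with constants depending on $b$ and $\gamma$, where
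\[
\chi_*=\begin{cases}
\lambda^{-\gc^2/(\gc^2+\gamma^2)}&\text{if }\gamma<\gc,\\
\lambda^{-1/2}\left(\log\frac1\lambda\right)^{1/4}&\text{if }\gamma=\gc,\\
\lambda^{-\gc/(2\gamma)}\left(\log\frac1\lambda\right)^{3/4}&\text{if }\gamma>\gc.
\end{cases}
\]
\end{theorem}

\begin{theorem}
\label{thm:power}
Fix $\alpha\geq2$ and let $\ham(\phi)=\lambda|\phi|^\alpha$. For all sufficiently small $\lambda>0$ and all $n$, with constants depending on $b$ and $\alpha$, we have
\[
\chi\asymp\min\left\{b^n,\ \lambda^{-1}\left(\log\tfrac1\lambda\right)^{1-\alpha/2}\right\}.
\]
\end{theorem}

The change at $\gc$ in Theorem \ref{thm:sinh} reflects the freezing transition of Derrida and Spohn \cite{DS88}. For $\alpha>2$, the bound of \cite{W26} on the correlation length is of order $\lambda^{-(\alpha-2)/\alpha^2}$, and finding the true order is left there as a problem. Theorem \ref{thm:power} shows that it is only logarithmic in $1/\lambda$. We do not track the dependence on $\gamma$ or $\alpha$ in these two theorems.

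\subsection{Confined surfaces and hierarchical renormalization}

For the two-dimensional lattice free field between two walls, exponential decay of correlations goes back to McBryan and Spencer \cite{MS77} and to Bricmont, El Mellouki and Fr\"ohlich \cite{BEF86}. Sakagawa \cite{S09} found the leading behavior of the mass and the variance as the walls recede. Our arguments rely on the tree structure and do not apply to the lattice.

On the binary tree, Fels, Hartung and Louidor \cite{FHL24} studied the BRW conditioned to have nonnegative endpoints. Their Theorem 1.4 is the closest precedent for item 1 of Theorem \ref{thm:general}. With $j=n-d$, it states that $G(d)=j-\log_2n+O(1)$ for $j\geq\log_2n$, and that $G(d)=O(e^{-c(\log_2n-j)})$ otherwise.

\begin{remark}
This one-sided constraint is also a potential. Comparing their formula for $G(0)$ with item 1 of Theorem \ref{thm:general} gives $\chi\asymp2^n/n$. Item 2 then sharpens their second estimate to $G(d)\asymp4^j/n^2$ for $1\leq j\leq\log_2n$.
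\end{remark}

Hofstetter and Zeitouni \cite{HZ24} proved a weak form of correlation decay for the hierarchical Liouville model. Abdelghani, Bauerschmidt, Hofstetter and Zeitouni \cite{ABHZ26} constructed the continuum hierarchical sinh--Gordon model for $\gamma<\gc$, and bounded its two-point function by a massive hierarchical Green's function with the correct scaling of the mass. The upper bound in the first case of Theorem \ref{thm:sinh} is therefore essentially theirs.

We use the renormalization group in the form given by Biskup and Huang \cite{BH23} and adopted in \cite{W26}. The idea of controlling one step of it by the Brascamp--Lieb and Cram\'er--Rao inequalities is taken from \cite{W26}, and appears also in \cite{ABHZ26}. Splitting the BRW into its average and a balanced part is used in \cite{HZ24}. Our third-derivative estimate is the self-concordance of log-Laplace transforms of log-concave measures, as in Bubeck and Eldan \cite{BE19}. The new step is to average the flow over the law of the field and to close the resulting recursion with a Poincar\'e inequality.

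\section{Outline of the proof}
\label{sec:outline}

Here we state the four propositions on which the theorems rest. They are proved in Sections \ref{sec:flow}--\ref{sec:chi}, along with Theorems \ref{thm:general} and \ref{thm:dichotomy}. Section \ref{sec:init} treats the three specific models, and Section \ref{sec:limit} proves Theorem \ref{thm:limit}.

\subsubsection*{Conventions and standard inequalities}

Fix a potential $\ham$ and a depth $n$. The symbols $\P$, $\E$, $\Var$ and $\Cov$ refer to the reweighted law of the whole walk, and $p$ is the standard Gaussian density.

We use Pr\'ekopa's theorem \cite{P73} that marginals of log-concave functions are log-concave. If $X$ has density $e^{-U}$ with $U\in C^2(\R)$ and $\inf U''>0$, then
\begin{equation}
\label{eq:bl}
\frac{\E[f'(X)]^2}{\E[U''(X)]}\leq\Var[f(X)]\leq\E\left[\frac{f'(X)^2}{U''(X)}\right].
\end{equation}
The upper bound is the Brascamp--Lieb inequality \cite{BL76}, valid for locally Lipschitz $f$ with $f(X)\in L^2$. The lower bound is the Cram\'er--Rao inequality, which we need only for bounded $f'$ and $U''$. Finally, if $X$ has a log-concave density $\pi$ and variance $\sigma^2$, then
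\begin{equation}
\label{eq:lc}
\sup\pi\asymp\sigma^{-1},\qquad\P[X\geq\E X]\geq e^{-1},\qquad\E|X-\E X|^a\asymp\sigma^a\quad(a\geq0),
\end{equation}
with constants depending at most on $a$; see \cite[Section 5]{LV07}.

\subsection{The renormalized walk}

For $k\geq0$, define the partition function with root value $x$ and the renormalized potential by
\[
Z_k(x)=e^{-\pot_k(x)}=\E_0\bigg[\exp\bigg(-\sum_{\tau\in[b]^k}\ham(x+\phi_\tau)\bigg)\bigg].
\]
Then $\pot_0=\ham$ and $Z_{k+1}=(p*Z_k)^b$. Since $\ham$ lies above an affine function and is finite on an interval, $0<Z_k<\infty$ for $k\geq1$. Define the probability measures
\[
\walk_k^x(d\rho)=Z_{k+1}(x)^{-1/b}\,p(\rho-x)\,Z_k(\rho)\,d\rho.
\]
Say that a vertex in generation $n-k$ has \emph{height} $k$. The reweighted walk is a tree-indexed Markov chain in which a vertex of height $k+1$ and value $x$ has independent children with law $\walk_k^x$ \cite{BH23,W26}. Indeed, the product of these densities over all edges telescopes to the density of the model.

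Fix an endpoint. Let $X_k$ be the value of its ancestor at height $k$, so that $X_n=0$ and $X_0$ is the endpoint itself. Let $Y_k$ be the average of the $b^k$ endpoints below that ancestor. Put
\[
s_k=\sum_{j=1}^kb^{-j}=\frac{1-b^{-k}}{b-1}.
\]
Note that $bs_{k+1}=1+s_k$, and that $1/b\leq s_k\leq1$ for $k\geq1$. For $k\geq1$ define
\[
g_k(x)=x-s_k\pot_k'(x),\qquad y_k(x)=g_k'(x)=1-s_k\pot_k''(x).
\]
Up to the factor $s_k$, the function $y_k$ is the second derivative of the remainder term in \cite{W26}, and we simply call it the \emph{remainder}. The walk is nearly free where $y_k\approx1$, and it takes nearly Ornstein--Uhlenbeck steps where $y_k\approx0$.

\begin{proposition}
\label{prop:flow}
For $k\geq1$ the function $\pot_k$ is smooth and convex, and
\begin{equation}
\label{eq:selfconc}
0<y_k\leq1,\qquad|y_k'|\leq Cy_k^{3/2}.
\end{equation}
For $0\leq j<k\leq n$ we have
\begin{equation}
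\label{eq:condmoments}
\E[X_j\mid X_k]=X_k-s_{k-j}\pot_k'(X_k),\qquad\Var[Y_k\mid X_k]=s_ky_k(X_k).
\end{equation}
In particular, $\E[Y_k\mid X_k]=\E[X_0\mid X_k]=g_k(X_k)$.
\end{proposition}

\subsection{A logistic inequality for the averaged remainder}

The argument of \cite{W26} shows that $\sup y_k$ eventually decays. This is false for general potentials: for $\ham(\phi)=|\phi|$ one has $\sup y_k=1$ for every $k$. We instead follow the averages
\[
q_k=\E[y_k(X_k)]\in(0,1],\qquad1\leq k\leq n.
\]
They determine the increments $D_k=G(k)-G(k+1)$ of the covariance exactly, and they satisfy closed inequalities.

\begin{proposition}
\label{prop:logistic}
We have $D_0=q_1$, and for $1\leq k<n$,
\begin{gather}
D_k=(1+s_k)q_{k+1}-s_kq_k,\label{eq:D}\\
q_{k+1}\leq q_k-c\,q_k(1-q_k),\label{eq:logistic}\\
\frac{s_k}{1+s_k}\,q_k^2\leq D_k\leq\frac{s_k}{1+s_k}\,q_k^2\,(1+Cq_k).\label{eq:Dsquare}
\end{gather}
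\end{proposition}

By \eqref{eq:logistic}, the sequence $q_k$ passes from near $1$ to near $0$ in a window of bounded length, whatever the potential. Let $h$ be the least $k\in\{1,\dotsc,n\}$ with $q_k\leq\frac12$, and let $h=n$ if there is none.

\begin{proposition}
\label{prop:profile}
We have $\chi\leq b^n$ and $h=\max\{\ell,0\}+O(1)$. For $1\leq k\leq n$,
\begin{equation}
\label{eq:profile}
1-q_k\leq e^{-c(h-k)},\qquad q_k\asymp\min\{1,\chi b^{-k}\},\qquad(1-Cq_k)\chi\leq b^ks_kq_k\leq\chi.
\end{equation}
\end{proposition}

\subsection{Locating the window}

Because the window is bounded, crude information about the partition function is enough to find it. For the small ball, the hypothesis below will follow from tightness of the centered maximum.

\begin{proposition}
\label{prop:criterion}
Let $\ham$ be symmetric and nonnegative. Suppose that $k\geq1$ and $R>0$ satisfy
\begin{equation}
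\label{eq:criterion}
Z_j(1)\geq e^{-1/4}\ \text{ for }1\leq j\leq k,\qquad Z_k(R)\leq\tfrac12.
\end{equation}
Then $\chi\asymp b^{\min\{n,k\}}$ for all $n$, with constants depending only on $b$ and $R$.
\end{proposition}

\section{The remainder as a variance}
\label{sec:flow}

In this section we prove Proposition \ref{prop:flow} and relate the remainder to the covariance.

\subsection{Block averages}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Let $\bar\phi$ be the average of the endpoints of a free BRW of depth $k$. An edge in generation $j$ contributes to $\bar\phi$ with weight $b^{-j}$, so $\E_0[\bar\phi\,\phi_\tau]=\E_0[\bar\phi^2]=s_k$ for every $\tau\in[b]^k$. Hence $\bar\phi$ is independent of $(\phi_\tau-\bar\phi)_\tau$, and
\begin{equation}
\label{eq:block}
Z_k(x)=\int\frac{e^{-(z-x)^2/(2s_k)}}{\sqrt{2\pi s_k}}\,B_k(z)\,dz,\qquad B_k(z)=\E_0\Big[e^{-\sum_\tau\ham(z+\phi_\tau-\bar\phi)}\Big].
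\end{equation}
By Pr\'ekopa's theorem, $B_k$ and $Z_k$ are log-concave. So $\pot_k$ is convex, and it is smooth by \eqref{eq:block}. This gives $y_k\leq1$.

In the depth-$k$ model with root value $x$, the average of the endpoints has density proportional to the integrand in \eqref{eq:block}, which is log-concave. Let $\kappa_1,\kappa_2,\kappa_3$ be its first three cumulants. The function $x^2/(2s_k)-\pot_k(x)$ is a log-Laplace transform evaluated at $x/s_k$, so differentiating it gives
\[
\kappa_1=g_k(x),\qquad\kappa_2=s_ky_k(x),\qquad\kappa_3=s_k^2y_k'(x).
\]
Now $\kappa_2>0$, and $|\kappa_3|\leq C\kappa_2^{3/2}$ by \eqref{eq:lc}. This proves \eqref{eq:selfconc}.

Given $X_k=x$, the walk below the ancestor at height $k$ is exactly this depth-$k$ model, and all its endpoints have the same mean. This proves \eqref{eq:condmoments} for $j=0$. For general $j$, the values at height $j$ are the endpoints of a depth-$(k-j)$ model with potential $\pot_j$, and $k-j$ renormalization steps turn $\pot_j$ into $\pot_k$. So the case already proved applies.
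\end{proof}

\begin{lemma}
\label{lem:density}
For $1\leq k<n$, the variable $X_k$ has a smooth density $e^{-U_k}$ with
\[
\pot_k''+\frac1{n-k}\leq U_k''\leq\pot_k''+1\leq b+1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:density}]
By the form of $\walk_k^x$, the density is proportional to $Z_kw_k$, where $w_{n-1}=p$ and $w_k=p*(w_{k+1}Z_{k+1}^{1-1/b})$. Suppose $f$ satisfies $(-\log f)''\geq\eps>0$. Then $(-\log(p*f))''(x)$ is one minus the variance of the density proportional to $p(\cdot-x)f$, so it lies in $[\eps/(1+\eps),1]$ by \eqref{eq:bl}. Downward induction gives $1/(n-k)\leq(-\log w_k)''\leq1$. Finally, $\pot_k''\leq1/s_k\leq b$ because $y_k>0$.
\end{proof}

\subsection{Increments of the covariance}

\begin{lemma}
\label{lem:increments}
We have $G(k)=\Var[g_k(X_k)]$ for $1\leq k\leq n$, and $D_0=q_1$. For $1\leq k<n$, the identity \eqref{eq:D} holds, and with $y=y_k(X_k)$,
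\begin{equation}
\label{eq:Dbl}
\frac{s_k}{1+s_k}\,q_k^2\leq D_k\leq\E\left[\frac{s_ky^2}{1+s_k-y}\right].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:increments}]
Two endpoints at distance $k\geq1$ are conditionally independent given the value $X_k$ of their common ancestor, and each has conditional mean $g_k(X_k)$. So $G(k)=\Var[g_k(X_k)]$. This also holds for $k=0$ if we set $g_0(x)=x$. Since $\E[g_k(X_k)\mid X_{k+1}]=g_{k+1}(X_{k+1})$, it follows that
\begin{equation}
\label{eq:Dvar}
D_k=\E\big[\Var[g_k(X_k)\mid X_{k+1}]\big].
\end{equation}
Given $X_{k+1}$, the variable $Y_{k+1}$ is the average of $b$ independent copies of $Y_k$. Therefore
\[
bs_{k+1}q_{k+1}=\E\big[\Var[Y_k\mid X_{k+1}]\big]=\E\big[\Var[Y_k\mid X_k]\big]+D_k.
\]
The first term on the right is $s_kq_k$ for $k\geq1$ and zero for $k=0$. This gives \eqref{eq:D} and $D_0=q_1$.

The negative logarithm of the density of $\walk_k^x$ has second derivative $1+\pot_k''=(1+s_k-y_k)/s_k$. Applying the upper bound in \eqref{eq:bl} inside \eqref{eq:Dvar} gives the upper bound in \eqref{eq:Dbl}. The lower bound in \eqref{eq:bl} shows that the conditional variance is at least $\frac{s_k}{1+s_k}\E[y\mid X_{k+1}]^2$, and Jensen's inequality finishes the proof.
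\end{proof}

\section{Decay of the averaged remainder}
\label{sec:decay}

In this section we prove Propositions \ref{prop:logistic} and \ref{prop:profile}, and then Theorem \ref{thm:general}.

\subsection{Concentration of the remainder}

The upper bound in \eqref{eq:Dbl} would give no decay of $q_k$ if $y_k(X_k)$ took only values very close to $0$ and $1$. We exclude this by observing that the law of $X_k$ is strongly log-concave wherever $y_k$ is away from $1$.

\begin{lemma}
\label{lem:concentration}
Let $1\leq k<n$, $y=y_k(X_k)$ and $q=q_k$. Then
\[
\E[y(1-y)]\geq c\,q(1-q),\qquad\E[y^3]\leq Cq^3,\qquad\Var[y]\leq Cq^3.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:concentration}]
By Lemma \ref{lem:density}, $U_k''>(1-y_k)/s_k\geq1-y_k$. Let $f$ be continuous and piecewise $C^1$ on $[0,1]$. Applying \eqref{eq:bl} to $f\circ y_k$ and using \eqref{eq:selfconc}, we obtain the weighted Poincar\'e inequality
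\begin{equation}
\label{eq:poincare}
\Var[f(y)]\leq C_0\,\E\left[\frac{f'(y)^2\,y^3}{1-y}\right],
\end{equation}
where $C_0$ depends only on $b$ and $0/0$ is read as $0$.

First take $f(u)=3u^2-2u^3$. Then $f'(u)=6u(1-u)$, so $\Var[f(y)]\leq C\E[y(1-y)]$. Also $u-f(u)=u(1-u)(1-2u)$, so $\Var[y-f(y)]\leq\E[y(1-y)]$. Together these give $\Var[y]\leq C\E[y(1-y)]$. The first claim follows because $q(1-q)=\E[y(1-y)]+\Var[y]$.

Next take $f(u)=\min\{u,\delta\}^a$ with $a\in\{1,2\}$ and $\delta=\min\{\frac12,\frac1{16C_0}\}$. Then \eqref{eq:poincare} gives
\[
\Var[f(y)]\leq8C_0\,\E\left[y^{2a+1}\mathbf 1_{\{y<\delta\}}\right]\leq\tfrac12\E[f(y)^2],
\]
so $\E[f(y)^2]\leq2\E[f(y)]^2$. Since $(\delta u)^a\leq f(u)\leq u^a$ on $[0,1]$, we get $\E[y^{2a}]\leq C\E[y^a]^2$. Using this for $a=2$ and then $a=1$ gives $\E[y^4]\leq Cq^4$, which implies the second claim.

Finally, write $y=\min\{y,\frac12\}+(y-\frac12)_+$. The first summand has variance at most $2C_0\E[y^3]$ by \eqref{eq:poincare}, and the square of the second is at most $2y^3$. So the third claim follows from the second.
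\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:logistic}]
By Lemma \ref{lem:increments}, it remains to prove \eqref{eq:logistic} and the upper bound in \eqref{eq:Dsquare}. Write $s=s_k$ and $y=y_k(X_k)$. Substituting \eqref{eq:Dbl} into \eqref{eq:D} and dividing by $1+s$ gives
\[
q_{k+1}\leq\E\left[\frac{sy}{1+s-y}\right]=q_k-\E\left[\frac{y(1-y)}{1+s-y}\right]\leq q_k-\frac12\E[y(1-y)].
\]
So \eqref{eq:logistic} follows from Lemma \ref{lem:concentration}. Moreover,
\[
\frac{s}{1+s-y}=\frac{s}{1+s}\left(1+\frac{y}{1+s-y}\right)\leq\frac{s}{1+s}(1+by).
\]
Hence $D_k\leq\frac{s}{1+s}(q_k^2+\Var[y]+b\E[y^3])$, and Lemma \ref{lem:concentration} gives \eqref{eq:Dsquare}.
\end{proof}

\subsection{Solving the recursion}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
For $k<h$ we have $q_k>\frac12$, so \eqref{eq:logistic} gives $1-q_{k+1}\geq(1+c/2)(1-q_k)$. Iterating up to $h$ proves the first bound in \eqref{eq:profile}, which is trivial for $k\geq h$. For $h\leq k<n$ we have $q_k\leq\frac12$, so \eqref{eq:logistic} gives $q_{k+1}\leq(1-c/2)q_k$.

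Let $S_k=b^ks_kq_k$. Since $X_n=0$, we have $S_n=b^n\Var[Y_n]=\chi$, and in particular $\chi\leq b^n$. By \eqref{eq:D}, $S_{k+1}=S_k+b^kD_k$, so \eqref{eq:Dsquare} gives $S_k\leq S_{k+1}\leq(1+Cq_k)S_k$. We multiply these inequalities and use the geometric decay of $q_k$ after $h$ to find
\begin{equation}
\label{eq:S}
S_k\leq\chi\leq(1+Cq_k)S_k\qquad\text{for }h\leq k\leq n.
\end{equation}
This proves the third bound in \eqref{eq:profile} for $k\geq h$. For $k<h$ it holds because $S_k\leq\chi$ and $1-2q_k<0$.

By \eqref{eq:S}, $\chi\leq Cb^h$. If $h\geq2$, then also $\chi\geq S_{h-1}\geq cb^h$. Hence $h=\max\{\ell,0\}+O(1)$. For $k\geq h$, \eqref{eq:S} gives $q_k\asymp\chi b^{-k}$, and $\chi b^{-k}\leq C$. For $k<h$ we have $q_k\asymp1$ and $\chi b^{-k}\geq c$. This proves the second bound in \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $G(n)=\Var[g_n(0)]=0$, we have $G(d)=\sum_{k=d}^{n-1}D_k$. Item 2 follows from $D_0=q_1$, \eqref{eq:Dsquare} and \eqref{eq:profile}.

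For item 1, rewrite \eqref{eq:D} as
\begin{equation}
\label{eq:Dminus1}
D_k-1=s_k(1-q_k)-(1+s_k)(1-q_{k+1}),
\end{equation}
which also holds for $k=0$ without the first term. By \eqref{eq:profile} and \eqref{eq:Dsquare}, both $\sum_{k<h}|D_k-1|$ and $\sum_{k\geq h}D_k$ are bounded. So $G(d)=(h-d)_++O(1)=(\ell-d)_++O(1)$.

For item 3, let $\max\{1,\ell\}\leq k<n$. By \eqref{eq:profile}, $q_k=\chi b^{-k}s_k^{-1}(1+O(\chi b^{-k}))$. Thus \eqref{eq:Dsquare} gives
\[
D_k=\frac{\chi^2b^{-2k}}{s_k(1+s_k)}\left(1+O(\chi b^{-k})\right)=\frac{(b-1)^2}{b}\,\chi^2b^{-2k}\left(1+O\left((1+\chi)b^{-k}\right)\right).
\]
Summing over $d\leq k<n$ finishes the proof.
\end{proof}

\section{Estimating the susceptibility}
\label{sec:chi}

In this section we prove Proposition \ref{prop:criterion} and Theorem \ref{thm:dichotomy}. Both use the following bounds, valid for $1\leq k\leq n$:
\begin{equation}
\label{eq:varX}
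\Var[\pot_k'(X_k)]\leq\E[\pot_k''(X_k)]=\frac{1-q_k}{s_k},\qquad G(k)\leq\Var[X_k]\leq2G(k)+2.
\end{equation}
They are trivial for $k=n$. For $k<n$, the first is \eqref{eq:bl} combined with $U_k''\geq\pot_k''$. The other two hold because $g_k$ is $1$-Lipschitz and $X_k=g_k(X_k)+s_k\pot_k'(X_k)$.

\subsection{Symmetric potentials}

By \eqref{eq:selfconc}, the function $y_k^{-1/2}$ is $C$-Lipschitz and at least $1$. Hence
\begin{equation}
\label{eq:harnack}
y_k(x)\leq C(1+|x-x'|)^2\,y_k(x')\qquad\text{for all }x,x'\in\R.
\end{equation}
This lets us replace the average $q_k$ by the value of $y_k$ at a single point.

\begin{lemma}
\label{lem:origin}
Let $\ham$ be symmetric and $K\geq0$. If $1\leq k\leq n$ and $k\geq\ell-K$, then
\[
q_k\asymp y_k(0)\qquad\text{and}\qquad q_k=y_k(0)\left(1+O(\sqrt{q_k})\right),
\]
with constants depending only on $b$ and $K$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:origin}]
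The variable $X_k$ is centered, and its variance is bounded by \eqref{eq:varX} and Theorem \ref{thm:general}. By \eqref{eq:lc}, each of its moments is bounded. Applying \eqref{eq:harnack} in both directions to the points $X_k$ and $0$ gives the first claim. By \eqref{eq:selfconc} and \eqref{eq:harnack}, $|y_k(x)-y_k(0)|\leq C(1+|x|)^4y_k(0)^{3/2}$, which gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Each $\pot_j$ is symmetric, convex and nonnegative. For the lower bound let $j=\min\{n,k\}$. If $j<\ell$ there is nothing to prove, so assume $j\geq\ell$. Since
\[
\int_0^1(1-x)\pot_j''(x)\,dx=\pot_j(1)-\pot_j(0)\leq\tfrac14,
\]
some $x\in[0,1]$ has $\pot_j''(x)\leq\frac12$, and so $y_j(x)\geq\frac12$. Then \eqref{eq:harnack} and Lemma \ref{lem:origin} give $q_j\geq c$, and \eqref{eq:profile} gives $\chi\geq cb^j$.

For the upper bound, by Proposition \ref{prop:profile} it suffices to bound $h-k$ from above, so assume $k<h$. By \eqref{eq:varX} and Theorem \ref{thm:general}, $\Var[X_k]\leq C(1+h-k)$. The density of $X_k$ is maximal at $0$, and $U_k''\leq b+1$. So by \eqref{eq:lc} this density is at least $c_R(1+h-k)^{-1/2}$ on $[0,R]$. By convexity and \eqref{eq:criterion},
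\[
\int_0^R\pot_k''(x)\,dx=\pot_k'(R)\geq\frac{\pot_k(R)-\pot_k(0)}{R}\geq\frac{\log2-\frac14}{R}.
\]
Therefore $e^{-c(h-k)}\geq1-q_k=s_k\E[\pot_k''(X_k)]\geq c_R'(1+h-k)^{-1/2}$, which bounds $h-k$ in terms of $b$ and $R$.
\end{proof}

\subsection{When the correlation length is bounded}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Constants in this proof may depend on $\ham$. Differentiating $Z_{j+1}^{1/b}=p*Z_j$ gives $\pot_{j+1}'(x)=b\int\pot_j'\,d\walk_j^x$ for $j\geq1$. So $\pot_n'(0)=b^{n-k}\E[\pot_k'(X_k)]$, and \eqref{eq:condmoments} yields
\begin{equation}
\label{eq:balance}
\E[X_k]=-b^{n-k}s_{n-k}\,\E[\pot_k'(X_k)]\qquad\text{for }1\leq k<n.
\end{equation}

Suppose first that $\ham$ tends to $\infty$ in both directions. Then $e^{-\ham}$ and $p*e^{-\ham}$ are integrable, so $\pot_1$ also tends to $\infty$ in both directions. Assume that $h\to\infty$ along some sequence of depths. After reflecting and passing to a subsequence, we may assume $\E[X_1]\geq0$, so that $\E[\pot_1'(X_1)]\leq0$ by \eqref{eq:balance}. Choose $R,\eta>0$ with $\pot_1'\geq\eta$ on $[R,\infty)$. Chebyshev's inequality, \eqref{eq:varX} and \eqref{eq:profile} give
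\[
\P[X_1\geq R]\leq b\eta^{-2}(1-q_1)\to0.
\]
But $\Var[X_1]\geq G(1)\to\infty$, so \eqref{eq:lc} gives $\P[X_1\geq\E[X_1]+R]\geq e^{-1}-o(1)$. This contradiction shows that $h$, and hence $\chi$, is bounded.

Otherwise $\ham$ is monotone, say nondecreasing, and then $\pot_k'\geq0$ for all $k\geq1$. Assume that $\chi$ is bounded along some sequence $n\to\infty$. Along a subsequence, $h$ equals a constant $k<n$. Then $\E[\pot_k''(X_k)]\geq\frac12$, so $\pot_k'$ is not identically zero. The variance of $X_k$ is bounded above by \eqref{eq:varX}, and below by \eqref{eq:bl} and Lemma \ref{lem:density}. So the maximum of its density is of order one.

If $\E[X_k]$ stayed bounded along a further subsequence, then $U_k''\leq b+1$ would make this density bounded below on compact sets. We would get $\E[\pot_k'(X_k)]\geq c$, contradicting \eqref{eq:balance}. Since $\E[X_k]\leq0$ by \eqref{eq:balance}, it follows that $\E[X_k]\to-\infty$. For every $R>0$ we then have
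\[
\tfrac12\leq\E[\pot_k''(X_k)]\leq C\int_{-\infty}^{-R}\pot_k''(x)\,dx+b\,\P[X_k>-R],
\]
and the last term tends to zero. This is impossible for large $R$, because $\int_{-\infty}^0\pot_k''\leq\pot_k'(0)<\infty$.
\end{proof}

\section{Analysis of specific potentials}
\label{sec:init}

We now prove Theorems \ref{thm:ball}, \ref{thm:sinh} and \ref{thm:power}. For the free BRW, let $M_k=\max_{\tau\in[b]^k}\phi_\tau$ and $m_k=\gc k-\frac{3}{2\gc}\log k$. A\"id\'ekon's theorem \cite[Theorem 1.1]{A13} provides a constant $C^*>0$ such that
\begin{equation}
\label{eq:aidekon}
\lim_{k\to\infty}\P_0[M_k\leq m_k+z]=\E_0\left[\exp\left(-C^*e^{-\gc z}\cD^+\right)\right]\qquad\text{for all }z\in\R,
\end{equation}
where $0<\cD^+<\infty$ almost surely. In this section we use only that $(M_k-m_k)_{k\geq1}$ is tight.

\subsection{The small ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By Theorem \ref{thm:general}, it suffices to show that $\chi\asymp b^{\min\{n,L\}}$. First let $r$ be large. The definition of $L$ gives $m_L=r+O(1)$, and so
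\begin{equation}
\label{eq:gap}
c(L-j)-C\leq r-m_j\leq C(L-j)+C\qquad\text{for }1\leq j\leq L.
\end{equation}
Since $Z_j(x)$ is the probability that a free BRW started at $x$ has all of generation $j$ in $[-r,r]$,
\begin{equation}
\label{eq:Zball}
1-2\P_0[M_j>r-|x|]\leq Z_j(x)\leq\P_0[M_j\leq r-|x|].
\end{equation}
Let $k=\lfloor L\rfloor-K$. By tightness, the first condition in \eqref{eq:criterion} holds if the integer $K$ is large, and the second then holds if $R$ is large. Both $K$ and $R$ depend only on $b$. So Proposition \ref{prop:criterion} proves the claim for all $r$ above some $r_0=r_0(b)$.

For $r\leq r_0$ we have $G(0)\leq r_0^2$, so $\ell\leq C$ by Theorem \ref{thm:general}. Then \eqref{eq:profile} and Lemma \ref{lem:origin} give $\chi\asymp q_1\asymp y_1(0)$. Here $y_1(0)$ is the variance of a standard Gaussian conditioned to lie in $[-r,r]$. In this range it is comparable to $r^2$, and hence to $b^{\min\{n,L\}}$.
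\end{proof}

\subsection{The sinh--Gordon potential}

\begin{proof}[Proof of Theorem \ref{thm:sinh}]
Constants may depend on $\gamma$. For the free BRW, let $\Sigma_k^\pm=\sum_{\tau\in[b]^k}e^{\pm\gamma\phi_\tau}$, and set
\[
a_k=e^{(\gc^2+\gamma^2)k/2}\ \text{ if }\gamma<\gc,\qquad a_k=k^{-1/2}e^{\gc^2k}\ \text{ if }\gamma=\gc,\qquad a_k=e^{\gamma m_k}\ \text{ if }\gamma>\gc.
\]
In each case the sequence $\log(\Sigma_k^\pm/a_k)$ is tight. For $\gamma\leq\gc$, the ratio converges in probability to a positive finite limit, by \cite{B77} when $\gamma<\gc$ and by \cite{AS14} when $\gamma=\gc$. For $\gamma>\gc$, the ratio is tight by \cite[Proposition 2.1]{M17}, and $\Sigma_k^+\geq e^{\gamma M_k}$ bounds it from below.

Let $N$ be the largest integer with $\lambda a_N\leq1$. Since $a_{k+1}\leq Ca_k$ and $a_{k+j}\geq ce^{cj}a_k$, we have $\lambda a_N\asymp1$, and
\[
ce^{-C(N-j)}\leq\lambda a_j\leq Ce^{-c(N-j)}\qquad\text{for }1\leq j\leq N.
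\]
Also
\[
Z_j(1)\geq\E_0\left[e^{-\lambda e^\gamma(\Sigma_j^++\Sigma_j^-)}\right],\qquad Z_j(R)\leq\E_0\left[e^{-\frac12\lambda e^{\gamma R}\Sigma_j^+}\right].
\]
So for small $\lambda$, condition \eqref{eq:criterion} holds with $k=N-K$, where first $K$ and then $R$ are chosen large independently of $\lambda$. Hence $\chi\asymp b^{\min\{n,N\}}$. Solving $\lambda a_N\asymp1$ for $b^N=e^{\gc^2N/2}$ gives $b^N\asymp\chi_*$.
\end{proof}

\subsection{The potentials $\lambda|\phi|^\alpha$}

For these potentials the partition function is already small at height $h$, so we follow the curvature directly.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Constants may depend on $\alpha$. Let $\eta_k=\pot_k''(X_k)$ for $0\leq k\leq n$, and let $\mu=\E[\eta_0]$. The density of $X_0$ is symmetric, and log-concave by Pr\'ekopa's theorem. So \eqref{eq:lc} gives
\begin{equation}
\label{eq:mu}
\mu\asymp\lambda\,G(0)^{\alpha/2-1},\qquad\E[\eta_0^2]\leq C\mu^2.
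\end{equation}
Differentiating $Z_{k+1}^{1/b}=p*Z_k$ twice gives $\eta_{k+1}=b\,\E[\eta_k\mid X_{k+1}]-b\Var[\pot_k'(X_k)\mid X_{k+1}]$. By \eqref{eq:bl},
\[
b\,\E\left[\frac{\eta_k}{1+\eta_k}\,\middle|\,X_{k+1}\right]\leq\eta_{k+1}\leq b\,\E[\eta_k\mid X_{k+1}].
\]
The upper bound yields $\E[\eta_k]\leq b^k\mu$ and $\E[\eta_k^2]\leq Cb^{2k}\mu^2$. The lower bound yields $\E[\eta_{k+1}]\geq b\,\E[\eta_k]-b\,\E[\eta_k^2]$. Iterating this, and separately applying Cauchy--Schwarz to the lower bound at $k=0$, we get
\begin{equation}
\label{eq:linear}
\E[\eta_k]\geq b^k\mu\left(1-C_1b^k\mu\right),\qquad\E[\eta_1]\geq\frac{b\mu^2}{\mu+\E[\eta_0^2]}\geq c\min\{1,\mu\}.
\end{equation}
On the other hand, $\E[\eta_k]=(1-q_k)/s_k\leq be^{-c(h-k)}$ for $k\geq1$ by \eqref{eq:profile}.

We claim that $\mu\to0$ as $\lambda\to0$, uniformly in $n$. Indeed, if $\mu\geq\eps$, then the two bounds on $\E[\eta_1]$ give $h\leq C_\eps$. Hence $G(0)\leq C_\eps$, and \eqref{eq:mu} gives $\eps\leq C_\eps\lambda$. So for small $\lambda$ we have $C_1b\mu\leq\frac12$ and $q_1\geq1-\mu>\frac12$. The latter implies $\chi\asymp b^h$ and $G(0)\asymp h$, by Proposition \ref{prop:profile} and Theorem \ref{thm:general}.

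Let $k\in\{1,\dotsc,h\}$ be maximal with $C_1b^k\mu\leq\frac12$. If $k<h$, then $\E[\eta_k]\geq c$ by \eqref{eq:linear}, so $h-k\leq C$. Thus $b^h\mu\leq C$ in all cases. Conversely, if $h<n$, then $\frac12\leq1-q_h\leq\E[\eta_h]\leq b^h\mu$. By \eqref{eq:mu}, the quantity $\lambda b^hh^{\alpha/2-1}$ is therefore bounded above, and it is bounded below unless $h=n$. Solving for $b^h$ gives the theorem.
\end{proof}

\section{The scaling limit of the small ball model}
\label{sec:limit}

In this section $\ham$ is the small ball potential of radius $r$, and we prove Theorem \ref{thm:limit}. We first identify the limit of the renormalized potentials near height $L$. We then show that distant scales have a uniformly small effect.

\subsection{Convergence of the renormalized potentials}

The functions $\pot_k$ with $k\geq1$ are symmetric, and their second and third derivatives are uniformly bounded by \eqref{eq:selfconc}. By the Arzel\`a--Ascoli theorem, any pointwise convergent sequence of them converges in $C^2$ on compact sets.

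Suppose that $r\to\infty$ and $k-L\to t\in\R$. Then $m_k-r\to\gc t+\frac{3}{2\gc}\log\gc$. The limit in \eqref{eq:aidekon} is continuous in $z$, so
\begin{equation}
\label{eq:Ft}
\P_0[M_k\leq r-x]\to F_t(x):=\E_0\left[\exp\left(-Ab^{2t}e^{\gc x}\cD^+\right)\right],\qquad\text{where }A=C^*\gc^{3/2}.
\end{equation}
We need the corresponding statement for the maximum and minimum jointly. For branching Brownian motion it was proved by Stasi\'nski, Berestycki and Mallein \cite{SBM21}, and the argument below is of the same kind.

\begin{lemma}
\label{lem:potlimit}
If $r\to\infty$ and $k-L\to t\in\R$, then $\pot_k\to\pot_t^*$ in $C^2$ on compact sets.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:potlimit}]
Fix $x$ and $j$, and write $Z_k(x)=\E_0[\prod_{\tau\in[b]^j}Z_{k-j}(x+\phi_\tau)]$. Here $Z_{k-j}(z)$ is the probability of the intersection of a decreasing event of probability $u=\P_0[M_{k-j}\leq r-z]$ and an increasing event of probability $v=\P_0[M_{k-j}\leq r+z]$. By the union bound and Harris's inequality, it lies between $(u+v-1)_+$ and $uv$. Put $u_\tau=F_{t-j}(x+\phi_\tau)$ and $v_\tau=F_{t-j}(-x-\phi_\tau)$. By \eqref{eq:Ft}, every limit point of $Z_k(x)$ lies between
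\begin{equation}
\label{eq:sandwich}
\E_0\bigg[\prod_{\tau\in[b]^j}(u_\tau+v_\tau-1)_+\bigg]\qquad\text{and}\qquad\E_0\bigg[\prod_{\tau\in[b]^j}u_\tau v_\tau\bigg].
\end{equation}

Now let $j\to\infty$. Since the critical additive martingale tends to zero (see \cite{A13}), we have the usual decomposition $\cD^+=\sum_{\tau\in[b]^j}b^{-2j}e^{\gc\phi_\tau}\cD_\tau^+$. Here the $\cD^+_\tau$ are independent copies of $\cD^+$, independent of the first $j$ generations. So $\prod_\tau u_\tau$ is the conditional expectation of $\exp(-Ab^{2t}e^{\gc x}\cD^+)$ given those generations, and it converges to this variable almost surely. Likewise $\prod_\tau v_\tau\to\exp(-Ab^{2t}e^{-\gc x}\cD^-)$.

Moreover, $\min_\tau u_\tau=F_t(x+M_j-\gc j)\to1$ in probability, and the same holds for $\min_\tau v_\tau$. If $u,v\in[1-\eps,1]$ with $\eps\leq\frac14$, then
\[
u+v-1=uv-(1-u)(1-v)\geq uv\left(1-2\eps(1-u)\right)\geq(uv)^{1+4\eps}.
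\]
So both expressions in \eqref{eq:sandwich} converge to $e^{-\pot_t^*(x)}$.
\end{proof}

\begin{lemma}
\label{lem:finite}
If $r\to\infty$, $d-L\to t\in\R$ and $n-d=i\geq1$ is fixed, then $G(d)\to\Gamma(t,i)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
The density of $\walk_{d+j}^x$ is proportional to $p(\rho-x)e^{-\pot_{d+j}(\rho)}\leq p(\rho-x)$. By Lemma \ref{lem:potlimit} and dominated convergence, it converges pointwise to the transition density defining $\xi_j$. By Scheff\'e's lemma, $X_d$ converges in law to $\xi_0$. Also $g_d(x)\to x-(\pot_t^*)'(x)/(b-1)$ locally uniformly, and $|g_d(x)|\leq|x|$. The fourth moment of $X_d$ is bounded, by \eqref{eq:ball1}, \eqref{eq:varX} and \eqref{eq:lc}. Hence $G(d)=\E[g_d(X_d)^2]\to\Gamma(t,i)$. The limit is positive by \eqref{eq:ball2}.
\end{proof}

\subsection{Uniformity in the depth and the distance}

\begin{lemma}
\label{lem:truncation}
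If $1\leq d<k\leq n$ and $d\geq L-K$, then $|G_n(d)-G_k(d)|\leq C_Kb^{-(k-d)/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:truncation}]
Let $(X_j')_{j\leq k}$ have the same transitions as $(X_j)$ but start from $X_k'=0$, so that $G_k(d)=\E[g_d(X_d')^2]$. The measures $\walk_j^x$ form an exponential family in $x$, so they increase stochastically with $x$. Below height $k$, we drive both chains by applying quantile functions to the same independent uniform variables. Then $X_d'$ is centered and independent of $X_k$, and $X_d-X_d'$ has the sign of $X_k$. By \eqref{eq:condmoments},
\[
\E|X_d-X_d'|=\E\big|\E[X_d\mid X_k]\big|=\E\big|g_k(X_k)+(s_k-s_{k-d})\pot_k'(X_k)\big|.
\]
By \eqref{eq:varX} and Theorem \ref{thm:ball}, this is at most $G_n(k)^{1/2}+Cb^{-(k-d)}\leq C_Kb^{-(k-d)}$.

The variance of $X_d$ is at most $C_K$, so both $\E|X_d|$ and $\E|X_d'|$ are at most $C_K$. By \eqref{eq:lc}, their third moments are bounded as well. Since $g_d$ is odd and $1$-Lipschitz,
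\[
|g_d(X_d)^2-g_d(X_d')^2|\leq|X_d-X_d'|^{1/2}\left(|X_d|+|X_d'|\right)^{3/2},
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take any sequence of parameters $(r,n,d)$ with $r\to\infty$, and write $t=d-L$, $i=n-d$ and $G=G_n(d)$. It suffices to find a subsequence along which $G/\Gamma(t,i)\to1$.

By Lemma \ref{lem:finite}, for each term we may choose parameters $(\tilde r,\tilde n,\tilde d)$ with $\tilde r\geq r$ and the same values of $t$ and $i$, in such a way that the corresponding covariances satisfy $\tilde G/\Gamma(t,i)\to1$. Note that $\tilde L-L=\tilde d-d$ is an integer. Pass to a subsequence along which $t$ converges in $[-\infty,\infty]$, the fractional part of $L$ converges, and $i$ is constant or tends to $\infty$. We show that $G/\tilde G\to1$.

\emph{Case 1: $t\to-\infty$.} If $i\to\infty$, then both $G$ and $\tilde G$ equal $\min\{i,-t\}+O(1)$ by \eqref{eq:ball1}, and this tends to $\infty$. If $i$ is constant, then $n-L\to-\infty$, so $\pot_n\to0$ pointwise by \eqref{eq:gap} and \eqref{eq:Zball}. Hence $q_n=y_n(0)\to1$. Since $q_k$ is nonincreasing in $k$, \eqref{eq:Dminus1} gives $G\to i$. In the same way $\tilde G\to i$.

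\emph{Case 2: $t$ has a finite limit.} If $i$ is constant, apply Lemma \ref{lem:finite}. If $i\to\infty$, fix $j\geq1$. By Lemma \ref{lem:truncation}, replacing the depths by $d+j$ and $\tilde d+j$ changes $G$ and $\tilde G$ by $O(b^{-j/2})$, with a constant depending on the limit of $t$. After this replacement they have the same limit, by Lemma \ref{lem:finite}. Letting $j\to\infty$ gives $G-\tilde G\to0$, and $\tilde G$ is bounded below by \eqref{eq:ball2}.

\emph{Case 3: $t\to\infty$.} Here $\chi\asymp b^L$, so by item 3 of Theorem \ref{thm:general} it suffices to show that $\chi b^{-L}$ and $\tilde\chi b^{-\tilde L}$ have ratio tending to $1$. Fix a large integer $j$ and let $k=\lfloor L\rfloor+j$, which is eventually less than $n$. By \eqref{eq:profile} and Lemma \ref{lem:origin}, we have $y_k(0)\asymp b^{-j}$ and
\[
\chi b^{-L}=b^{k-L}s_k\,y_k(0)\left(1+O(b^{-j/2})\right).
\]
The same holds for the second sequence, with the same value of $k-L$. By Lemma \ref{lem:potlimit}, the factor $b^{k-L}s_ky_k(0)$ has the same positive limit along both sequences. Letting $j\to\infty$ completes the proof.
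\end{proof}

\end{document}
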